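# A cryptosystem with no bit error avalanche and with order-optimal avalanche after lost or inserted bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stream cryptosystems that pass channel bit errors to the plaintext one for one and that recover by themselves from slips, i.e., from lost or inserted bits. The system of Lü et al. spends 4% of its bits on a driving signal, is free of avalanche up to a bit error probability $P\approx1/30$, and produces about $9\times10^3$ wrong bits per loss of synchronization. We replace its autonomous driving signal by interleaved parity checks on the ciphertext. The new system is as secure as its keystream generator and is free of avalanche for every $P<1/2$. With a fraction $\rho$ of driving bits, an isolated slip of any length damages on average at most $40\Phi+17$ surviving bits, where $\Phi=4P(1-P)/[(1-2P)^2\rho]$. At $P=1/30$ and $\rho=4\%$ the damage is below 70 bits. We also prove that no secure avalanche-free system can do better, apart from universal constants, and that autonomous driving cannot do better than order $1/\rho$.

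---

Work on secure communication by synchronization goes back to Pecora and Carroll [1]. A cryptosystem of this kind, like a conventional one, is judged by its security, its efficiency and its robustness in a real channel. This paper is about robustness. A channel may flip bits, and it may also lose or insert bits. We call the second kind of disturbance a *slip*.

The two classical stream schemes respond to these disturbances in opposite ways. In the synchronous scheme the keystream ignores the ciphertext. A flipped bit then spoils one plaintext bit, but a slip spoils everything after it. In the self-synchronizing scheme the keystream is computed from recent ciphertext. The receiver then recovers from a slip, but flipped bits set off avalanches of errors.

Lü et al. [2] combined the two schemes. Their transmitter is an autonomous map lattice that sends a separate driving signal, occupying 4% of the transmitted bits. The receiver compares this signal with its own prediction and so tells noise from loss of synchronization. Their simulations show no avalanche up to $P\approx1/30$, and they estimate about $9\times10^3$ wrong bits for one loss of synchronization. A later version protects the driving bits by a code [3].

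Conventional cryptography and coding offer three other approaches. Statistical cipher feedback [4] needs no extra bits but propagates errors. Markers [5,6] send known bits, as autonomous driving does, and locate a slip only to within the distance between markers. Finally, one may correct all errors, using codes for insertions and deletions [6,7] or recent cryptographic error-correcting codes [8]. By Shannon's theorem this takes an overhead of at least the binary entropy $h(P)$, which is 21% at $P=1/30$. Known codes that locate a deletion with little redundancy [9] use checksums that a constant rate of flips destroys.

Here we determine how small the avalanche caused by a slip can be when flips are passed on unchanged. Put

$$\theta=1-2P,\qquad \eta=\theta^2,\qquad \Phi=\frac{1-\eta}{\eta\rho}=\frac{4P(1-P)}{(1-2P)^2\rho},\tag{1}$$

where $0<P<1/2$ and $0<\rho\le1/2$ is the overhead. Up to a universal factor and an additive constant, the answer is $\Phi$, whatever the length of the stream. For small $P$ this is about $4P/\rho$, whereas markers and autonomous driving cannot go below order $1/\rho$. To our knowledge both the upper and the lower bound are new.

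Several ingredients are known. The separation of driving from encryption and the self-checking receiver come from [2]. Sparse parity checks have been used to find frame boundaries [10] and to synchronize codes without markers [11]. Masked sparse checks also underlie pseudorandom codes [12]. The random walk analysis below is the usual one for a change point [13], and the lower bound uses strong data processing [14] and the area theorem for erasures [15].

We first fix the model. The transmitter sends bits $x_1,\dots,x_T$. A public set of at most $\rho T$ positions are *driving* positions. Every other position $i$ is a *payload* position and carries one plaintext bit $m_i$. The key and $x$ determine the plaintext. The channel first produces $y_i=x_i\oplus e_i$, where the $e_i$ are independent and equal 1 with probability $P$.

The slips act next. A slip at $a$ either deletes the bits $a+1,\dots,a+b$, or inserts foreign bits after bit $a$, in which case we set $b=0$. The plaintext, the slips and the foreign bits are independent of the key and of $e$. At most $2T$ bits arrive. A *run* is a maximal interval of transmitted positions that arrives with no slip inside it. If bit $i$ arrives at place $i+\alpha$, we say that $i$ is *aligned at the offset* $\alpha$.

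Let $u$ be the string of the bits $u_i=m_i\oplus e_i$ over the payload positions. This is what an unencrypted link with the same flips and no slips would deliver. The receiver outputs a string $\hat u$. The system is *avalanche-free with error* $\varepsilon$ if, in the absence of slips, $\Pr(\hat u\ne u)\le\varepsilon$. Its plaintext error rate is then within $\varepsilon$ of $P$. A payload position is *damaged* if it was not deleted and $\hat u_i\ne u_i$.

Our system has two integer design parameters, a check weight $d$ and a spacing $w$. From them and from $0<\varepsilon<1$ we define

$$D=dw,\qquad s=\theta^d,\qquad \kappa=\frac{1+\sqrt{1-s^2}}2,\qquad \lambda=\sqrt{\frac{1+s}{1-s}},\tag{2a}$$

$$q=\Big\lceil \frac8{s^2}\ln\frac{2T^3}{\varepsilon}\Big\rceil,\qquad j_0=\Big\lceil\frac{\ln d}{\ln(1/\kappa)}\Big\rceil,\qquad b_0=2(j_0+1)D,\qquad g=\frac{b_0}{w}.\tag{2b}$$

Let $r$ be the least integer greater than $g$ and coprime to $d$ for which

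$$T^2\lambda^g\kappa^{\,r-g}\le1,\tag{2c}$$

and put $\Delta=(d-1)rw$ and $L=(r+q)D$. Then $\Delta+D\le L$. For fixed $P,d,w$ we have $L=O(\log(T/\varepsilon))$. We assume that $L$ divides $T$, shortening the stream if necessary.

*Encryption transformation.* The key generates a keystream $z_1,\dots,z_T$, for example by a block cipher in counter mode. The driving positions are the multiples of $D$, and

$$x_i=m_i\oplus z_i\qquad(D\nmid i),\tag{3a}$$

$$x_{kD}=z_{kD}\oplus x_{kD-rw}\oplus x_{kD-2rw}\oplus\dots\oplus x_{kD-(d-1)rw},\tag{3b}$$

with $x_i=0$ for $i\le0$. Thus the bits in the *check*

$$C_k=\{kD-jrw:\ 0\le j<d\}$$

have parity $z_{kD}$. We call the multiples of $w$ *anchors*. Since $r$ is coprime to $d$, each anchor lies in exactly one check. Two anchors of one check are a multiple of $rw$ apart, so any $r$ consecutive anchors lie in different checks.

*Decryption transformation.* To *read* position $i$ at the offset $\alpha$ means to take the received bit $v_i^\alpha$ at place $i+\alpha$, or 0 if there is none. A check $C_k$ *holds* if the bits read for it have parity $z_{kD}$. The receiver chooses an offset $\alpha(i)$ for each position and outputs

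$$\hat u_i=v_i^{\alpha(i)}\oplus z_i .\tag{4}$$

The offsets are chosen in three steps.

(i) Divide $1,\dots,T$ into blocks of length $L$. The last $q$ checks that end in a block lie wholly inside it. The block *passes* at $\alpha$ if at least $(\frac12+\frac s4)q$ of these checks hold when read at $\alpha$. Its *label* is the least $\alpha\in[-T,2T]$ at which it passes, if there is one.

(ii) Suppose two labelled blocks, with no labelled block between them, have labels $\alpha\ne\alpha'$. The interval $(p_0,p_1]$ from the start of the first to the end of the second is a *zone*. The receiver picks a cut $\hat c$, reads the zone at $\alpha$ up to $\hat c$, and reads it at $\alpha'$ after $\hat c$. A position outside all zones is read at the label of the nearest labelled block.

(iii) If $\alpha-\alpha'<b_0$, the cut $\hat c$ maximizes, over $p_0\le c\le p_1$, the number $S(c)$ of checks that meet the zone and hold when positions $\le c$ are read at $\alpha$ and positions $>c$ at $\alpha'$. If $b=\alpha-\alpha'\ge b_0$, put $k_b=\lceil(b+\Delta)/D\rceil$ and let $\hat k$ maximize

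$$S'(k)=\sum_{p_0/D<l\le k}\Big(\mathbf 1[C_l\text{ holds at }\alpha]-\mathbf 1[C_{l+k_b}\text{ holds at }\alpha']\Big)\tag{5}$$

over $p_0\le kD\le p_1-b$. Then $\hat c=\hat kD+\lfloor b/2\rfloor$.

Ties, overlapping zones and cases in which these rules are undefined are settled by any fixed convention.

Two features of this design matter. First, the driving bits depend on the ciphertext but never enter the keystream, so a flipped bit has no way to propagate. Second, one driving bit watches $d$ widely separated places, where a marker bit watches one. A parity of $d$ bits keeps the bias $\theta^d$ under noise, so $d$ may be as large as order $1/P$. A slip can then be located to within a few anchors, although the flips cannot be corrected.

We call a slip *isolated* if the interval $(a-4L,\,a+b+4L]$ lies within the stream and contains no other slip.

**Theorem 1.** *Let the keystream be uniformly random. The system (2)–(5) has overhead $1/(dw)$. Its ciphertext is uniformly random whatever the plaintext, and it is avalanche-free with error $\varepsilon$. Under any pattern of $n_1$ isolated slips and $n_2$ other slips, of arbitrary lengths, the expected number of damaged positions is at most*

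$$n_1A+4Ln_2+\varepsilon,\qquad A=\frac{2w}{1-\kappa}+1 .\tag{6}$$

*The choice*

$$d=\Big\lceil\frac1{2(1-\eta)}\Big\rceil,\qquad w=\Big\lceil\frac1{\rho d}\Big\rceil\tag{7}$$

*has overhead at most $\rho$ and gives $A\le40\Phi+17$.*

Suppose the keystream is instead pseudorandom, with distinguishing advantage $\varepsilon_G$ against tests that run the experiment in question. Then the probability of any event changes by at most $\varepsilon_G$, and the expected damage by at most $T\varepsilon_G$. In particular, an attack that tells the ciphertext from random bits is an attack on the generator.

*Proof.* Each $x_i$ in Eq. (3) is the fresh bit $z_i$ plus a function of the plaintext and of earlier ciphertext. Hence $x$ is uniform, even if the plaintext is chosen adaptively.

We first find the law of the checks. Fix an offset $\alpha$ and put $\xi_i=v_i^\alpha\oplus x_i$. If $i$ is aligned at $\alpha$, then $\xi_i=e_i$. We claim that the $\xi_i$ at all other positions are independent fair bits, independent of $e$.

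To see this, condition on $e$, the slips and the foreign bits. For a non-aligned $i$, the bit $v^\alpha_i$ is either a constant or $x_{\sigma(i)}$ plus a constant. Here $\sigma$ is a strictly increasing partial map with $\sigma(i)\ne i$. Suppose the sum of $\xi_i$ over a nonempty set $B$ of non-aligned positions were constant. Each $x_i$ with $i\in B$ would have to cancel, so $B\subseteq\sigma(B)$, and $\sigma$ would permute $B$. An increasing permutation is the identity, which is a contradiction. Every such sum is therefore a fair bit, and the claim follows.

A check read at $\alpha$ holds exactly when its bits $\xi_i$ have even parity. Since the checks are disjoint, we obtain two facts.

- A check whose positions are all read at their true offsets holds with probability $(1+s)/2$. This event depends only on the flips in that check.
- Consider checks that each contain a position misread at one common offset $\alpha$, and whose other positions are read at $\alpha$ or at their true offsets. These checks hold independently with probability $1/2$, independently of $e$.

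Next consider step (i). Let $G$ be the event that every block lying within a run passes at the offset of that run, and that no block passes at an offset at which none of its positions is aligned. By Hoeffding's inequality, each of these requirements fails with probability at most $\exp(-qs^2/8)$. There are at most $(T/L)(3T+2)\le2T^2$ of them. Equation (2b) gives

$$\Pr(G\text{ fails})\le\varepsilon/T .\tag{8}$$

The failure of $G$ thus contributes at most $\varepsilon$ to the expected damage. If there is no slip and $G$ occurs, every label is 0 and $\hat u=u$. So the system is avalanche-free with error $\varepsilon$.

Call the positions in $(a-2L,a]\cup(a+b,a+b+2L]$ *near* the slip. If a surviving position is near no slip, its block and the adjacent blocks lie in one run. On $G$ they all have the correct label, so the position lies in no zone and is not damaged. This gives the term $4Ln_2$.

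It remains to bound the damage near one isolated slip. Let $\alpha$ and $\alpha'$ be the true offsets before and after it. On $G$, the blocks in the two adjoining runs have labels $\alpha$ and $\alpha'$. A block broken by the slip has no label, or has the offset of one of its surviving positions. A wholly deleted block has no label. There is therefore exactly one change of label around the slip, and its zone satisfies

$$a-2L\le p_0<a,\qquad a+b<p_1\le a+b+2L .$$

Every check used in step (iii) lies in $(a-3L,a+b+3L]$. Near positions outside the zone are read correctly. The damage is thus at most the distance from $\hat c$ to the interval $[a,a+b]$.

We bound this distance by random walks. These are defined from the true offsets alone, so their laws need not be conditioned on $G$. Let $V$ be a fair bit minus an independent bit that equals 1 with probability $(1+s)/2$. Direct calculation gives

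$$\mathbb E\,\lambda^V=\kappa<1 .\tag{9}$$

For independent copies $V_1,V_2,\dots$, let $N$ be the largest $j\ge0$ with $V_1+\dots+V_j\ge0$. The sequence $\lambda^{V_1+\dots+V_j}$ is a nonnegative supermartingale. Its maximal inequality, applied from time $j$ on, gives

$$\Pr(N\ge j)\le\kappa^j,\qquad\text{hence}\qquad \mathbb E\,(N+1-j)_+\le\frac{\kappa^{j}}{1-\kappa}\quad(j\ge0).\tag{10}$$

Suppose first that the slip is an insertion, or a deletion with $b<b_0$. At most $g$ anchors are deleted. Compare a cut $c>c_0=a+b$ with the cut $c_0$, and let $j$ be the number of anchors in $(c_0,c]$. Only checks containing one of these anchors can change. If such a check has no deleted position, it is read correctly under $c_0$ and is misread at $\alpha$ under $c$. Its contribution to $S(c)-S(c_0)$ is then a copy of $V$, and these copies are independent.

The deleted anchors and the next $r-g$ anchors lie in different checks. For $j\le r-g$ we therefore have

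$$S(c)-S(c_0)=V_1+\dots+V_j$$

with one fixed sequence of steps. If $\hat c$ is such a cut, then $j\le N$ and $\hat c-c_0\le(N+1)w$. By Eq. (10), the mean of this bound is at most $w/(1-\kappa)$.

For $j>r-g$, at least $r-g$ checks contribute independent copies of $V$. At most $g$ further checks contain a deleted position, and each contributes at most 1. Markov's inequality and Eq. (9) give

$$\Pr\big(S(c)\ge S(c_0)\big)\le\lambda^g\kappa^{\,r-g}\le T^{-2}.$$

Cuts $c<a$ are compared with the cut $a$ in the same way, with misreading at $\alpha'$. There are at most $T$ distant cuts on the two sides together, and each damages at most $T$ positions. They add at most 1 to the mean. The expected damage is at most $2w/(1-\kappa)+1$.

Suppose now that the slip is a deletion with $b\ge b_0$. Put $k_0=\lfloor a/D\rfloor$, which is in the range allowed in Eq. (5).

For $l>k_0$, the last position of $C_l$ is not aligned at $\alpha$. The check $C_{l+k_b}$ begins at or after $lD+b>a+b$, so it is wholly aligned at $\alpha'$. These terms of Eq. (5) are independent copies of $V$.

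For $l<k_0$, the check $C_l$ is wholly aligned at $\alpha$. The check $C_{l+k_b}$ begins before $lD+b+D\le a+b$, so its first position is not aligned at $\alpha'$. These terms are independent copies of $-V$.

Comparing $\hat k$ with $k_0$ and with $k_0-1$, we find

$$\hat kD-a\le ND,\qquad a-\hat kD\le(N'+2)D,$$

where $N$ and $N'$ both obey Eq. (10). Since $\lfloor b/2\rfloor\ge(j_0+1)D$, the distance from $\hat c$ to $[a,a+b]$ is at most $D(N+1-j_0)_++D(N'+1-j_0)_+$. Its mean is at most $2D\kappa^{j_0}/(1-\kappa)$. This is at most $2w/(1-\kappa)$, because $\kappa^{j_0}\le1/d$. Equation (6) is proved.

Finally take the parameters (7). Bernoulli's inequality gives

$$s^2=\eta^d\ge\eta\,[1-(d-1)(1-\eta)]\ge\eta/2 .$$

Also $1-\kappa\ge s^2/4$ and $w\le1+2(1-\eta)/\rho$. Hence

$$A-1\le\frac{16w}\eta\le\frac{16}\eta+32\Phi\le40\Phi+16,$$

where the last step uses $1/\eta=1+\rho\Phi\le1+\Phi/2$. ∎

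We now show that the order $\Phi$ cannot be improved by any design. The transmitter may be randomized, and both parties may have unlimited memory, delay and computing time.

We measure the loss by the edit distance $\mathrm{ED}(\hat u,u)$, the least number of insertions, deletions and flips that turn one string into the other. The receiver is thus not penalized for delivering correct bits at shifted places. An unencrypted link loses only one unit per deletion in this measure, so the bound must use security.

Very little security is needed. Let the plaintext be uniform, and for an arbitrary system *define* $z_i=x_i\oplus m_i$ at the payload positions. Call the system *locally secure with error* $\varepsilon$ if, on every interval of at most $1/(\eta\rho)$ positions, these bits are within total variation distance $\varepsilon$ of uniform. If this fails, an attacker who reads one such interval can tell the true plaintext from an independent random one with advantage greater than $\varepsilon$.

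**Theorem 2.** *For every $P$ and $\rho$ there are $\varepsilon_0>0$ and $T_0$ with the following property. Let a system of length $T\ge T_0$ and overhead at most $\rho$ be avalanche-free and locally secure, both with error $\varepsilon_0$. Let the plaintext be uniform, and let one transmitted bit, at a uniformly random position, be deleted. Then*

$$\mathbb E\,\mathrm{ED}(\hat u,u)\ \ge\ \frac{(1-\rho)^3}{150}\,\Phi-\frac14 .\tag{11}$$

*Suppose in addition that the driving is autonomous, in the sense that the payload bits of $x$ are uniform and independent of the key and the driving bits taken together. Then Eq. (11) holds with $\Phi$ replaced by $1/(\eta\rho)$.*

*Proof.* Let $K$ be the key, including any random choices of the receiver. Entropies are in bits, and $y_{-i}$ denotes $y$ without its $i$th bit. The first step is to show that a typical noisy bit is hard to predict from all the others:

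$$\sum_{i=1}^T\delta_i\le\frac T\Phi,\qquad \delta_i=1-H(y_i\mid y_{-i},K).\tag{12}$$

The function $\psi(p)=h(P+\theta p)-\eta h(p)$ is convex. Indeed, with $p'=P+\theta p$,

$$\psi''(p)\ln2=\frac\eta{p(1-p)}-\frac\eta{p'(1-p')}\ge0,$$

because $p'$ is at least as close to $1/2$ as $p$ is. The function is also symmetric about $1/2$, so $\psi\ge\psi(1/2)=1-\eta$. For any variable $W$ such that $e_j$ is independent of $(W,x_j)$, these two properties give

$$I(W;y_j)\le\eta\,I(W;x_j),\qquad 1-H(y_j\mid W)\le\eta\,[1-H(x_j\mid W)].\tag{13}$$

Let $B_t$ contain each position other than $i$ independently with probability $t$, and put

$$f_i(t)=1-H(x_i\mid x_{B_t},B_t,K).$$

This function is nonnegative and nondecreasing. Apply the first inequality of Eq. (13) with $W=x_i$, conditionally on $K$ and on the observations of the positions other than $i$ and $j$. It shows that seeing $y_j$ tells no more about $x_i$ than seeing $x_j$ with probability $\eta$ and nothing otherwise. Making this replacement for one $j\ne i$ after another gives $1-H(x_i\mid y_{-i},K)\le f_i(\eta)$. The second inequality of Eq. (13) then gives $\delta_i\le\eta f_i(\eta)$.

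Now order the positions by independent uniform times in $[0,1]$ and apply the chain rule in that order. Averaging over the times,

$$(1-\eta)\sum_if_i(\eta)\le\sum_i\int_0^1f_i(t)\,dt=T-H(x\mid K)\le\rho T .$$

The last step holds because $x$ and $K$ determine at least $(1-\rho)T$ uniform plaintext bits. This proves Eq. (12).

With autonomous driving, $\delta_i=0$ at payload positions, and $\delta_i\le\eta$ at driving positions by Eq. (13). Then Eq. (12) holds with $1/(\eta\rho)$ in place of $\Phi$. The rest of the proof is the same for both cases.

Put $n=\lfloor(1-\rho)^2\Phi/3\rfloor$. We may assume $n\ge2$, since otherwise the right side of Eq. (11) is negative. Fix an interval $I=\{a,\dots,a+n-1\}$, and let $\nu$ be its number of payload positions. Replace the flips in $I$ by independent fair bits, and write $\tilde y$ and $\tilde u$ for the resulting versions of $y$ and $u$.

The chain rule gives $n-H(y_I\mid y_{I^c},K)\le\sum_{i\in I}\delta_i$. By Pinsker's inequality, the total variation distance between $(K,y)$ and $(K,\tilde y)$ is at most

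$$\tau_I=\Big(\frac{\ln2}2\sum_{i\in I}\delta_i\Big)^{1/2}.$$

The slip-free output of the receiver is a function of $(K,y)$, and it equals $u$ except with probability $\varepsilon_0$. The new law of the flips has density at most $(2P)^{-n}$ with respect to the old one. The same function of $(K,\tilde y)$ therefore equals $\tilde u$ except with probability $\varepsilon_0(2P)^{-n}$. It follows that

$$\mathrm{TV}\big((K,y,u),(K,\tilde y,\tilde u)\big)\le\tau_I+\varepsilon_1,\qquad \varepsilon_1=\varepsilon_0\,[1+(2P)^{-n}].\tag{14}$$

In the modified experiment $\tilde y_I$ is uniform and independent of the key, the plaintext, $x$ and the flips outside $I$. We couple two copies of this experiment that share all of these. Take fresh fair bits $\omega_0,\dots,\omega_n$. Let $\tilde y_I=(\omega_0,\dots,\omega_{n-1})$ in the first copy and $\tilde y_I=(\omega_1,\dots,\omega_n)$ in the second. Delete position $a$ in the first copy and position $a+n-1$ in the second. The received strings coincide, so the receiver gives the same output in both.

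The two target strings $\tilde u^{(1)}$ and $\tilde u^{(2)}$ agree outside $I$. At a payload position $a+j$ in $I$ their bits are

$$z_{a+j}\oplus\omega_j\qquad\text{and}\qquad z_{a+j}\oplus\omega_{j+1}.$$

These sums correspond to distinct edges of the path $\omega_0,z_a,\omega_1,z_{a+1},\dots$, so they are linearly independent. By local security, the two targets on $I$ are within total variation distance $\varepsilon_0$ of two independent uniform strings of length $\nu$. A common prefix and a common suffix do not affect edit distance.

A string within edit distance $k=\lfloor\nu/8\rfloor$ of a given string of length $\nu$ is described by a list of $\nu+k$ instructions. At most $k$ of them are "flip", "delete", "insert 0" or "insert 1", and the others are "copy", with padding at the end. The number of such strings is at most

$$\sum_{j\le k}\binom{\nu+k}{j}4^j\le2^{(9\nu/8)h(1/9)+\nu/4}\le2^{0.82\nu}.$$

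Consequently $\mathrm{ED}(\tilde u^{(1)},\tilde u^{(2)})\ge\nu/8$, except with probability $2^{-0.18\nu}+\varepsilon_0$.

Let $A_a$ be the mean of $\mathrm{ED}(\hat u,u)$ in the true experiment when position $a$ is deleted. The truncated distance $\min(\mathrm{ED},\nu/8)$ obeys the triangle inequality. Apply that inequality to the common output and the two targets, and then use Eq. (14) for each copy. Since $\nu2^{-0.18\nu}\le3$, we obtain

$$8\,(A_a+A_{a+n-1})\ge\nu-3-2n\tau_I-n(\varepsilon_0+2\varepsilon_1).\tag{15}$$

We average Eq. (15) over $1\le a\le T-n+1$. Each position lies in at most $n$ of the intervals. So the mean of $\nu$ is at least $(1-\rho)n-o(1)$. By Eq. (12) and concavity, the mean of $2\tau_I$ is at most $\sqrt{2n\ln2/\Phi}+o(1)$. Here and below, $o(1)$ tends to zero as $T\to\infty$ and $\varepsilon_0\to0$ with $P$ and $\rho$ fixed, uniformly over systems.

Our choice of $n$ gives $\sqrt{2n\ln2/\Phi}\le0.68(1-\rho)$. Therefore

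$$\frac{16}T\sum_{a=1}^TA_a\ge0.32(1-\rho)n-3-o(1)\ge\frac{0.32}3(1-\rho)^3\Phi-3.32-o(1).$$

Division by 16 gives Eq. (11) for large $T$ and small $\varepsilon_0$. ∎

The two theorems match. In the setting of Theorem 2, the edit distance for our system is at most the number of damaged positions plus one. The deletion is isolated with probability $1-O(L/T)$, and $L^2/T\to0$. The least possible mean edit distance for long streams thus lies between $(1-\rho)^3\Phi/150-1/4$ and $40\Phi+18+o(1)$.

We can now compare the approaches. As $P\to0$, an overhead of order $P$ is necessary and sufficient to keep the avalanche of a slip bounded without amplifying flips. Correcting the flips would take the larger overhead $h(P)\sim P\log_2(1/P)$. The driving signal of [2] and the markers of [5] are autonomous in the sense of Theorem 2. With $\rho=P$, every avalanche-free and locally secure system of that kind loses at least order $1/P$ bits per slip, while ours loses a bounded number.

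The following figures are evaluations of Eq. (6), not simulations. At the operating point of [2], namely $P=1/30$ and $\rho=4\%$, take $d=w=5$. Then $s\approx0.708$ and $\kappa\approx0.853$, so that

$$A<70,\tag{16}$$

against the estimate of $9\times10^3$ in [2]. At $P=10^{-3}$ and the same overhead, the choice $d=25$, $w=1$ gives $A<7$. The threshold near $P=1/30$ also disappears, since Theorem 1 holds for every $P<1/2$ and arbitrarily small overhead.

As in [2], no initial condition is transmitted. The transmitter continues its keystream from one conversation to the next and never reuses a position. A receiver that joins late sees a deletion of the beginning of the stream, and Eq. (6) covers this case.

These gains have a price. The receiver must look a few blocks ahead, and the bound $A$ applies only to isolated slips. For Eq. (16) with $T=2^{24}$ and $\varepsilon=10^{-3}$, Eq. (2) gives $q=918$, $r=997$ and $L=47875$. Slips should then be about $2\times10^5$ bits apart. For closer slips we guarantee only $4L$ damaged bits each, which is weaker than the estimate in [2]. Step (i) tests $3T+1$ offsets per block, or $2M+1$ if the accumulated offset is known to be at most $M$ in size. Like every avalanche-free system, ours provides secrecy but not authentication.

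In conclusion, interleaved parity checks on the ciphertext keep the one-for-one error behaviour of the synchronous scheme at every noise level $P<1/2$. They reduce the avalanche after an isolated slip to order $1+\Phi$, and no secure avalanche-free system with the same overhead can improve on the term $\Phi$ by more than a constant factor. The constants in Theorems 1 and 2 differ by a factor of several thousand, and the sharp constant remains open. So does the corresponding limit for systems that are allowed to amplify or partly correct the flips.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] H. Lü, S. Wang, X. Li, G. Tang, J. Kuang, W. Ye and G. Hu, *A spatiotemporal-chaos-based cryptosystem taking advantages of both synchronous and self-synchronizing schemes*, arXiv:nlin/0305012.

[3] W. Ye et al., *Experimental realization of a highly secure chaos communication under strong channel noise*, arXiv:nlin/0402041.

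[4] O. Jung and C. Ruland, *Encryption with statistical self-synchronization in synchronous broadband networks*, CHES 1999; H. M. Heys, *An analysis of the statistical self-synchronization of stream ciphers*, INFOCOM 2001; H. M. Heys and L. Zhang, *Pipelined statistical cipher feedback*, IEEE Trans. Comput. (2011).

[5] Y. Huang, *Analysis and hardware implementation of synchronization methods for stream ciphers*, master's thesis, Memorial University of Newfoundland (2010).

[6] F. F. Sellers, IRE Trans. Inf. Theory **8**, 35 (1962); M. C. Davey and D. J. C. MacKay, IEEE Trans. Inf. Theory **47**, 687 (2001); E. A. Ratzer, Ann. Telecommun. **60**, 29 (2005).

[7] B. Haeupler and A. Shahrasbi, *Synchronization strings and codes for insertions and deletions – a survey*, arXiv:2101.00711.

[8] S. Huang, X. Li, S. Mao and Z. Zhou, *High-rate public-key pseudorandom codes for edit errors*, arXiv:2605.19402; T. Wang, A. Wang, T. Cong, D. Ran and X. Wang, *Confidential error-correcting codes*, arXiv:2610.16087.

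[9] A. Lenz and N. Polyanskii, arXiv:2001.06641; R. Gabrys, V. Guruswami, J. Ribeiro and K. Wu, arXiv:2112.09971.

[10] R. Imad, G. Sicot and S. Houcke, *Blind frame synchronization for error correcting codes having a sparse parity check matrix*, IEEE Trans. Commun. **57** (2009).

[11] R. Shibata, G. Hosoya and H. Yashima, *Design of irregular LDPC codes without markers for insertion/deletion channels*, GLOBECOM 2019.

[12] M. Christ and S. Gunn, *Pseudorandom error-correcting codes*, CRYPTO 2024.

[13] D. V. Hinkley, Biometrika **57**, 1 (1970).

[14] R. Ahlswede and P. Gács, Ann. Probab. **4**, 925 (1976); Y. Polyanskiy and Y. Wu, *Strong data-processing inequalities for channels and Bayesian networks*, in *Convexity and Concentration* (Springer, 2017).

[15] A. Ashikhmin, G. Kramer and S. ten Brink, IEEE Trans. Inf. Theory **50**, 2657 (2004).
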